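\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\let\d=\partial
\let\eps=\varepsilon
\let\wt=\widetilde
\let\wh=\widehat
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\andf}{\quad\hbox{and}\quad}
\newcommand{\with}{\quad\hbox{with}\quad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{col}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Unbounded ripped density]{Compressible Navier-Stokes equations with unbounded ripped density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
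We study the compressible Navier-Stokes equations on the two-dimensional torus, with constant viscosities and pressure $P=a\rho^\gamma$, $\gamma>1$. Danchin and Mucha constructed global solutions for bounded initial densities and $H^1$ velocities when the bulk viscosity $\nu$ is large. We remove the assumption that the initial density is bounded.

The data may be arbitrarily large in the scaling-critical space $L_{\gamma+1,\infty}\times B^{2/(\gamma+1)}_{2,\infty}$, vacuum is allowed, and the threshold for $\nu$ depends only on these norms. The density becomes bounded instantly, with $P\lesssim E_0+\nu/t$. If $\gamma\leq2$ and the initial density is unbounded, we need a condition on the potential part of the velocity, which is weaker than that of Danchin and Mucha.

The rate $\nu/t$ is optimal, and $L_{\gamma+1,\infty}$ is the largest rearrangement invariant class of densities for which the estimate holds.
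\end{abstract}
\maketitle

\section*{Introduction}

For a two-dimensional viscous compressible fluid, the regularity problem comes down to the supremum of the density. As long as this quantity is finite, viscosity smooths the velocity, even if the density is discontinuous or vanishes on large sets. R.~Danchin and P.B.~Mucha \cite{DM} called such densities \emph{ripped}, and proved that they stay bounded for all time if the bulk viscosity is large enough. In their theorem and in its later extensions, the required viscosity depends on the supremum of the initial density, because the proofs propagate that supremum.

In this paper we show that the upper bound is in fact \emph{created} by the flow. The pressure pushes high densities down at a universal rate, and inertia cannot prevent this if the data lie in the scale invariant spaces. Our main results are the following:
\begin{itemize}
\item for large bulk viscosity, an initial density in the weak Lebesgue space $L_{\gamma+1,\infty}$ and an initial velocity with $2/(\gamma+1)$ derivatives in $L_2$ generate a global solution whose density is bounded at every positive time (with a side condition if $\gamma\leq2$);
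\smallskip
\item the required viscosity is given by an explicit inequality, and grows polynomially with the critical norms of the data;
\smallskip
\item the integrability assumed on the density and the rate of smoothing are both optimal;
\smallskip
\item if $\gamma>2$, finite energy alone gives the same conclusion after an initial layer that shrinks as the bulk viscosity grows.
\end{itemize}

\section{The results}

We consider, in $\R_+\times\T^2$ where $\T^2$ is the unit torus, the system
\begin{equation}\label{CNS}
\left\{\begin{array}{l}
\rho_t+\dive(\rho v)=0,\\[1ex]
(\rho v)_t+\dive(\rho v\otimes v)-\mu\Delta v-(\lambda+\mu)\nabla\dive v+\nabla P=0,
\end{array}\right.
\end{equation}
with $P=a\rho^\gamma$, $a>0$, $\gamma>1$, $\mu>0$ and $\nu:=\lambda+2\mu>0$. The data are $(\rho,\rho v)|_{t=0}=(\rho_0,\rho_0v_0)$, and we always assume that
$$\rho_0\geq0\andf\int_{\T^2}\rho_0\,dx=1.$$
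We write $\|\cdot\|_p$ for the norm of $L_p(\T^2)$, $\bar f$ for the average of $f$, $\wt f:=f-\bar f$ and $\dot f:=f_t+v\cdot\nabla f$. The projector onto gradients is $\cQ$, and $\cP:={\rm Id}-\cQ$. Finally, $P_0:=P(\rho_0)$, $\omega:=\curl v$, and $G:=\nu\dive v-P$ is the effective viscous flux.

Smooth solutions conserve mass and momentum, and satisfy
\begin{equation}\label{eq:energy}
E(t)+\int_0^t\cD\,dt'=E_0:=E(0),
\end{equation}
where
$$E:=\int_{\T^2}\Bigl(\frac12\rho|v|^2+\frac P{\gamma-1}\Bigr)dx\andf\cD=\cD(v):=\mu\|\omega\|_2^2+\nu\|\dive v\|_2^2.$$
A \emph{finite energy weak solution} is a distributional solution such that $\rho\geq0$, $v\in L_{2,loc}(\R_+;H^1)$, the pair $(\rho,\rho v)$ is weakly continuous in $L_\gamma\times L_{2\gamma/(\gamma+1)}$ and takes the data, and \eqref{eq:energy} holds with the sign $\leq$ for a.e.\ $t$.
\medbreak
Such solutions exist for all finite energy data, by the work of P.-L.~Lions \cite{Lions} and E.~Feireisl \cite{Fei}, but that theory gives no upper bound for the density. Solutions with discontinuous bounded density were obtained by D.~Hoff \cite{Hoff} for small energy and by B.~Desjardins \cite{Des} for short time.

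For large data, the main theorem of \cite{DM} gives a global solution if $\rho_0\in L_\infty$, $v_0\in H^1$, $\nu^{1/2}\|\dive v_0\|_2$ is bounded, and $\nu$ exceeds a threshold depending on $\|\rho_0\|_\infty$ and $\|v_0\|_{H^1}$. Q.~Lei and C.~Xiong \cite{LX} removed the condition on the divergence, for the same class $L_\infty\times H^1$. L.~Pescatore and A.~Violini \cite{PV} proved that the solutions of \cite{DM} are unique. Global results in the plane under scale invariant smallness conditions can be found in \cite{XZ} and the references therein; they also involve $\|\rho_0\|_\infty$. We know of no global regularity result for \eqref{CNS} with unbounded $\rho_0$. For the inhomogeneous incompressible system, which is the limit as $\nu\to\infty$, the result of \cite{AMS} covers a Yudovich type class of densities that belong to every $L_p$.
\medbreak
Set
$$s:=\frac2{\gamma+1}\in(0,1),\quad\hbox{so that}\quad 2-s=s\gamma.$$
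In the plane, System \eqref{CNS} is invariant (see \cite{LeiXin}) under
$$(\rho,v)(t,x)\mapsto(\kappa^s\rho,\kappa^{1-s}v)(\kappa^{2-s}t,\kappa x),\qquad\kappa>0.$$
This leads us to the following critical norms:
\begin{align*}
\|\rho_0\|_{L_{\gamma+1,\infty}}&:=\sup_{|S|>0}|S|^{-\frac\gamma{\gamma+1}}\int_S\rho_0\,dx,\\
\|v_0\|_{B^s_{2,\infty}}&:=|\wh v_0(0)|+\sup_{j\geq0}2^{js}\Bigl(\sum_{2^j\leq|\xi|<2^{j+1}}|\wh v_0(\xi)|^2\Bigr)^{\frac12}.
\end{align*}
They are finite if $\rho_0\in L_{\gamma+1}$ and $v_0\in H^1$, and they also allow for the self-similar singularities $\rho_0\sim|x|^{-s}$ and $v_0\sim|x|^{s-1}$. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $\gamma>1$ and $N\geq1$. There exists $\nu_0$, depending only on $a,\gamma,\mu$ and $N$, with the following property. Let $\nu\geq\nu_0$ and
$$\|\rho_0\|_{L_{\gamma+1,\infty}}+\|v_0\|_{B^s_{2,\infty}}\leq N.$$
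If $\gamma\leq2$, assume in addition that
\begin{equation}\label{eq:side}
\hbox{either}\quad\|\cQ v_0\|_{B^s_{2,\infty}}\leq\frac{\nu^{\frac12-\frac1\gamma}}{\log\nu}\quad\hbox{or}\quad\|\rho_0\|_\infty\leq\frac\nu{\log^2\nu}\cdotp
\end{equation}
Then \eqref{CNS} has a global finite energy weak solution which satisfies \eqref{eq:energy} for all $t\geq0$, $\rho\in\cC(\R_+;L_\gamma)$, $\sqrt\rho\,v\in\cC(\R_+;L_2)$, and
\begin{equation}\label{eq:smoothing}
\|P(t)\|_\infty\leq4\e^{2\gamma}\max\Bigl\{(\gamma-1)E_0,\ \min\Bigl(\frac\nu t,\|P_0\|_\infty\Bigr)\Bigr\}\quad\hbox{for all }t>0.
\end{equation}
Here $\|P_0\|_\infty$ may be infinite. Moreover, for all $0<\delta<T<\infty$,
\begin{equation}\label{eq:reg}
\begin{array}{c}
(\nabla v,\nabla^2\cP v,\nabla G,\sqrt\rho\,\dot v)\in L_\infty(\delta,\infty;L_2),\\[1ex]
\nabla\dot v\in L_2(\delta,T;L_2),\qquad(\dive v,\curl v)\in L_2(\delta,T;L_\infty).
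\end{array}
\end{equation}
\end{thm}

\begin{rmk}
The assumption $\|\dive v_0\|_2\lesssim\nu^{-1/2}$ of \cite{DM} implies the first alternative in \eqref{eq:side} for large $\nu$. Under that assumption, the threshold is therefore independent of $\|\rho_0\|_\infty$. The second alternative covers the data of \cite{LX}.
\end{rmk}

Theorem \ref{thm:main} follows from a quantitative statement. Put
$$A:=\|\rho_0\|_{L_{\gamma+1,\infty}}\geq1,\qquad M:=1+\|v_0\|_{B^s_{2,\infty}},\qquad Q:=\|\cQ v_0\|_{B^s_{2,\infty}},$$
let $\rho^*:=\|\rho_0\|_\infty+E_0^{1/\gamma}\in(0,\infty]$, and define
$$\Lambda_0:=A^{\gamma+1}+AM^{2+\frac1\gamma}\nu^{\frac1\gamma},\qquad\Lambda:=\Lambda_0+AQ^2\min\bigl(\nu^{\frac2\gamma},\rho^*\log\nu\bigr).$$

\begin{thm}\label{thm:quant}
There exists $c_0>0$, depending only on $a,\gamma$ and $\mu$, such that the conclusions of Theorem \ref{thm:main} hold whenever
\begin{equation}\label{eq:cond}
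\nu\geq\max(\mu,\e)\andf\Lambda\sqrt{\log\nu}\leq c_0\,\nu.
\end{equation}
\end{thm}

For fluids initially at rest with radially decreasing density, there is a converse.

\begin{thm}\label{thm:sharp}
Let $\nu>0$ be arbitrary, $v_0=0$, and let $\rho_0\in L_\gamma$ be a nonincreasing function of the distance $|x|$ to the origin. Assume that some finite energy weak solution satisfies
\begin{equation}\label{eq:typeI}
\sup_{0<t\leq1}t\|P(t)\|_\infty<\infty.
\end{equation}
Then $\rho_0\in L_{\gamma+1,\infty}$. If moreover $\rho_0$ is proportional to $|x|^{-s}$, then $\|P(t)\|_\infty\geq c\nu/t$ for all $t\in(0,1]$, where $c>0$ depends only on $a$ and $\gamma$.
\end{thm}

Every density can be rearranged into a radially nonincreasing one. Hence no larger rearrangement invariant class can replace $L_{\gamma+1,\infty}$ in Theorem \ref{thm:main}, and \eqref{eq:smoothing} is false for general finite energy data. For stiff pressure laws, such data are nevertheless covered after a short time.

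\begin{col}\label{c:energy}
Let $\gamma>2$ and $N\geq1$. There exists $\nu_0=\nu_0(a,\gamma,\mu,N)$ such that, if $\nu\geq\nu_0$ and $E_0\leq N$, then there are a global finite energy weak solution and a time $t_\nu\in(0,\nu^{-1/5})$ for which $(\rho,v)(t_\nu+\cdot)$ satisfies the conclusions of Theorem \ref{thm:main}.
\end{col}

We now describe the proof. Along particle paths,
\begin{equation}\label{eq:ode}
\nu\dot P+\gamma P^2=\gamma P(\bar P-\wt G).
\end{equation}
Without inertia, $\wt G$ vanishes and \eqref{eq:ode} gives $P\lesssim\bar P+\nu/t$. This damping is familiar from the semi-stationary model, see \cite[Section 8.1]{Lions}. It survives in the full system if the integral of $\|\wt G\|_\infty$ over time intervals of the form $[3t/4,t]$ is at most $\nu$. On such an interval, the density may be as large as $R\approx(\nu/t)^{1/\gamma}$, so we need estimates that are sharp in $R$.

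The first ingredient is a rate of order $t^{1/\gamma}$ for the energy dissipated before time $t$. It comes from a splitting of the data in the spirit of C.P.~Calder\'on \cite{Cal}, in which both the velocity and the pressure are cut at levels depending on $t$. As a consequence, the product $\cR$ of $R$ with the dissipated energy, which plays the role of a squared Reynolds number, is at most $C\Lambda$, uniformly as $t\to0$.

The second ingredient is a bound for $\int\|\wt G\|_\infty\,dt$ that is \emph{linear} in $\cR$. We start from the two estimates of Hoff \cite{Hoff}, the first of them in the form used by X.~Huang and J.~Li \cite{HL} and in \cite{LX}. Gronwall's lemma would give bounds that are exponential in $\cR$, which is useless here. Instead, we divide each inequality by the quantity being estimated, as C.~Foias, C.~Guillop\'e and R.~Temam \cite{FGT} did for the incompressible equations. We conclude with an inequality of Brezis-Gallou\"et type \cite{BG} that is valid in the presence of vacuum. For solenoidal data, $\Lambda$ is of order $\nu^{1/\gamma}\ll\nu$, and the argument closes.
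\medbreak
Some questions remain open. We do not know whether \eqref{eq:side} can be dropped when $\gamma\leq2$. The potential part of the velocity loses its energy in a time $1/\nu$, when the density may still be of order $\nu^{2/\gamma}\geq\nu$, and our estimates do not exclude a transfer of that energy to the dense regions. The case $\gamma=1$ is borderline and is not treated. We also do not prove uniqueness for unbounded densities.
\medbreak
Section \ref{s:reg} contains the a priori estimates. Theorems \ref{thm:main} and \ref{thm:quant} and Corollary \ref{c:energy} are proved in Section \ref{s:existence}, and Theorem \ref{thm:sharp} in Section \ref{s:sharp}. The functional inequalities that we use are collected in the appendix.

\section{Regularity estimates}\label{s:reg}

In this section, $(\rho,v)$ is a smooth solution on $[0,T]\times\T^2$ with positive density, and $\nu\geq\max(\mu,\e)$. The constants $C$, and those implied by $\lesssim$, depend only on $a,\gamma$ and $\mu$. Space integrals are taken over $\T^2$. We fix $K:=4\e^{2\gamma}$.

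With $\nabla^\perp:=(-\d_2,\d_1)$, the momentum equation reads
\begin{equation}\label{eq:mom}
\rho\dot v=\nabla G+\mu\nabla^\perp\omega,\quad\hbox{whence}\quad\|\nabla G\|_2^2+\mu^2\|\nabla\omega\|_2^2=\|\rho\dot v\|_2^2.
\end{equation}
For every $C^1$ function $b$, the mass equation gives
\begin{equation}\label{eq:renorm}
\frac d{dt}\int b(\rho)\,dx=-\int\bigl(\rho b'(\rho)-b(\rho)\bigr)\dive v\,dx.
\end{equation}
If $b(\rho)=(\sqrt\rho-\sqrt k)_+^2$ with $k>0$, then $\rho b'-b=\sqrt{kb}$. Therefore
\begin{equation}\label{eq:tail}
\Bigl|\|(\sqrt{\rho(t)}-\sqrt k)_+\|_2-\|(\sqrt{\rho_0}-\sqrt k)_+\|_2\Bigr|\leq\Bigl(\frac{kt}{4\nu}\int_0^t\cD\,dt'\Bigr)^{\frac12}.
\end{equation}

\subsection{The dissipation near the initial time}

The following estimate requires no upper bound for the density.

\begin{prop}\label{p:diss}
There exists $c=c(a,\gamma,\mu)\in(0,1)$ such that, if $AM\leq c\nu$, then for all $\tau\in(0,T]$,
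\begin{equation}\label{eq:diss}
\int_0^\tau\cD\,dt+\sup_{[0,\tau]}\int\frac{P^2}{P+\nu/\tau}\,dx\leq C\cK(\tau),
\end{equation}
where $\cK(\tau):=\Lambda_0(\tau/\nu)^{1/\gamma}+AQ^2\min(1,\nu\tau)^{1/\gamma}$.
\end{prop}

\begin{proof}
\emph{Step 1: A relative energy.} Let $\theta:=\nu/\tau$, and define
\begin{equation}\label{eq:Phi}
\Pi(\rho):=\frac{P^2}{P+\theta}\andf\Phi(\rho):=\rho\int_0^\rho\frac{\Pi(z)}{z^2}\,dz.
\end{equation}
Then $\rho\Phi'-\Phi=\Pi$. Since $\Pi(z)z^{-\gamma}$ is nondecreasing and $\Pi(z)z^{-2\gamma}$ is nonincreasing, and since $P-\Pi=\theta P/(P+\theta)$, we have
\begin{equation}\label{eq:Pi}
\frac\Pi{2\gamma-1}\leq\Phi\leq\frac\Pi{\gamma-1}\andf(P-\Pi)^2\leq\theta\,\Pi.
\end{equation}
Let $U$ be a smooth time-independent vector field with $\tau\|\nabla U\|_\infty\leq C$. Set
$$w:=v-U\andf\cH:=\int\Bigl(\frac12\rho|w|^2+\Phi(\rho)\Bigr)dx.$$
We test the momentum equation by $w$ and use \eqref{eq:renorm} with $b=\Phi$. Denoting by $\cD(\cdot,\cdot)$ the bilinear form associated with $\cD$, we get
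\begin{multline*}
\cH'+\cD(v)=\cD(v,U)+\int(P-\Pi)\dive w\,dx-\int\Pi\dive U\,dx\\
-\int\rho(w\cdot\nabla U)\cdot w\,dx-\int\rho(U\cdot\nabla U)\cdot w\,dx.
\end{multline*}
By \eqref{eq:Pi}, the second term on the right is at most $C(\cH/\tau)^{1/2}\cD(w)^{1/2}$. The third and fourth are at most $C\cH/\tau$. Young's inequality thus gives
$$\cH'+\tfrac12\cD(v)\leq C\tau^{-1}\cH+C\cD(U)+\tau\|\sqrt\rho\,U\cdot\nabla U\|_2^2.$$
By Gronwall's lemma,
\begin{equation}\label{eq:H}
H:=\sup_{[0,\tau]}\cH+\int_0^\tau\cD\,dt\lesssim\cH(0)+\tau\cD(U)+\tau^2\sup_{[0,\tau]}\|\sqrt\rho\,U\cdot\nabla U\|_2^2.
\end{equation}

\emph{Step 2: The choice of $U$.} Let $S_\ell$ be the projector onto the frequencies $|\xi|\leq1/\ell$. We take
$$U:=S_\ell\cP v_0+S_{\ell'}\cQ v_0\with\ell^{2-s}:=M\tau,\quad(\ell')^{2-s}:=\nu\tau.$$
Note that $\ell\leq\ell'$, $\ell^s=(M\tau)^{1/\gamma}$ and $(\ell')^s=(\nu\tau)^{1/\gamma}$. Since $U=S_\ell U$ and $\|U\|_{B^s_{2,\infty}}\leq M$, Inequalities \eqref{eq:bernstein} yield
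\begin{equation}\label{eq:U}
\tau\|\nabla U\|_\infty\lesssim1,\qquad\tau\|\nabla U\|_2\lesssim\ell,\qquad\|U\|_\infty\lesssim M\ell^{s-1}\ \hbox{ if }\ell\leq1.
\end{equation}
We also have $\|\dive U\|_2\lesssim Q(\ell')^{s-1}$, and $\dive U=0$ if $\ell'>1$. Hence
$$\tau\cD(U)\lesssim M\ell^s+Q^2\min(1,\ell')^s\lesssim\cK(\tau).$$
From \eqref{eq:layer}, \eqref{eq:hardy} and \eqref{eq:bernstein}, we obtain
$$\cH(0)\lesssim A^{\gamma+1}\theta^{-1/\gamma}+AM^2\ell^s+AQ^2\min(1,\ell')^s=\cK(\tau).$$

\emph{Step 3: The convective term.} If $\ell>1$, then $U$ is constant and the last term of \eqref{eq:H} vanishes. Otherwise, let $k:=A\ell^{-s}$. By \eqref{eq:tail} and \eqref{eq:weak}, we have on $[0,\tau]$
$$\|(\sqrt\rho-\sqrt k)_+\|_2^2\lesssim A^{\gamma+1}k^{-\gamma}+\frac{k\tau H}\nu=A\ell^{2-s}+\frac{A\ell^{-s}\tau H}\nu\cdotp$$
Since $\sqrt\rho\leq\sqrt k+(\sqrt\rho-\sqrt k)_+$, it follows from \eqref{eq:U} that
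\begin{align*}
\tau^2\|\sqrt\rho\,U\cdot\nabla U\|_2^2&\lesssim M^2\ell^{2s-2}\Bigl(k\ell^2+\|(\sqrt\rho-\sqrt k)_+\|_2^2\Bigr)\\
&\lesssim AM^2\ell^s+\frac{AM}\nu H.
\end{align*}
If $c$ is small, the last term is absorbed by the left-hand side of \eqref{eq:H}. Hence $H\lesssim\cK(\tau)$, which is \eqref{eq:diss}.
\end{proof}

\subsection{A bound for the effective viscous flux}

The next result is local in time and does not involve the initial data.

\begin{prop}\label{p:flux}
Let $I\subset[0,T]$ be an interval of length $\tau$, and let $I^+$ be its second half. Assume that, for some positive numbers $R$ and $\cR$,
\begin{equation}\label{eq:hyp}
\begin{array}{c}
\rho\leq R\andf\tau P\leq2K\nu\quad\hbox{on }I\times\T^2,\\[1ex]
\displaystyle R\Bigl(\int_I\cD\,dt+\frac\tau\nu\sup_I\|P\|_2^2\Bigr)\leq\cR.
\end{array}
\end{equation}
Then
\begin{equation}\label{eq:flux}
\int_{I^+}\|\wt G\|_\infty\,dt\leq C\sqrt{\log\nu}\,\bigl(\cR+\sqrt\cR\bigr)
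\end{equation}
and
\begin{equation}\label{eq:high}
\sup_{I^+}\bigl(\cD+\tau\|\sqrt\rho\,\dot v\|_2^2\bigr)+\tau\int_{I^+}\|\nabla\dot v\|_2^2\,dt\leq\frac{\cR}{R\tau}\,\e^{C\nu^2(1+\cR)}.
\end{equation}
\end{prop}

\begin{proof}
Let $Z:=\cR/(R\tau)$, and set
$$Y:=\mu\|\omega\|_2^2+\frac1\nu\|G\|_2^2+Z,\qquad X:=\|\sqrt\rho\,\dot v\|_2^2+\frac Z\tau,\qquad W:=\|\nabla\dot v\|_2^2.$$
From \eqref{eq:hyp}, \eqref{eq:mom} and $\nu\dive v=G+P$, we have on $I$
\begin{equation}\label{eq:basic}
\begin{array}{c}
\|P\|_2^2+\|G\|_2^2\leq\nu Y,\qquad\|\nabla v\|_2^2+\nu\|\dive v\|_2^2\lesssim Y,\\[1ex]
\|\nabla G\|_2^2+\|\nabla\omega\|_2^2\lesssim RX,\qquad\|P\|_\infty\lesssim\nu/\tau.
\end{array}
\end{equation}
Moreover $Y\leq2\cD+3Z$, so that
\begin{equation}\label{eq:intY}
\int_IY\,dt\leq5\tau Z=\frac{5\cR}R\cdotp
\end{equation}

\emph{Step 1: The first order estimate.} In dimension two,
\begin{equation}\label{eq:comm}
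\begin{array}{l}
\curl\dot v=\dot\omega+\omega\dive v,\\[1ex]
\dive\dot v=\nu^{-1}(\dot G-\gamma P\dive v)+(\dive v)^2-2\det\nabla v.
\end{array}
\end{equation}
We test \eqref{eq:mom} by $\dot v$, and use the identity $2\int f\dot f\,dx=\frac d{dt}\int f^2dx-\int f^2\dive v\,dx$. This gives
\begin{multline*}
\frac12Y'+\|\sqrt\rho\,\dot v\|_2^2=2\int G\det\nabla v\,dx-\frac12\int\Bigl(\mu\omega^2+\frac{G^2}\nu\Bigr)\dive v\,dx\\
+\frac{\gamma-1}\nu\int GP\dive v\,dx.
\end{multline*}
By \eqref{eq:clms} and \eqref{eq:basic}, the first term on the right is $O(Y\sqrt{RX})$, and the last one is $O(Y/\tau)$. Ladyzhenskaya's inequality and $\bar G=-\bar P$ yield
\begin{equation}\label{eq:L4}
\|\omega\|_4^2\lesssim\sqrt{RXY},\qquad\|\wt G\|_4^2\lesssim\sqrt{\nu RXY},\qquad\bar G^2\leq\|P\|_\infty\|P\|_2\lesssim\frac\nu\tau\sqrt{\nu Y}.
\end{equation}
As $\|\dive v\|_2\lesssim\sqrt{Y/\nu}$, the middle term is $O(Y\sqrt{RX}+Y/\tau)$. By Young's inequality and $Z\leq Y$,
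\begin{equation}\label{eq:Y}
Y'+X\leq C(RY+\tau^{-1})Y.
\end{equation}
By \eqref{eq:intY}, there is a time $t'$ in the first quarter of $I$ with $Y(t')\leq20Z$. Let $I':=I\cap[t',\infty)$. We divide \eqref{eq:Y} by $Y$ and integrate from $t'$. Since $Y\geq Z$ everywhere, we find that
\begin{equation}\label{eq:logY}
\sup_{I'}\log\frac YZ+\int_{I'}\frac XY\,dt\lesssim1+\cR.
\end{equation}

\emph{Step 2: The second order estimate.} We apply $\d_t+\dive(v\,\cdot)$ to each component of \eqref{eq:mom}. The left-hand side becomes $\rho(\d_t+v\cdot\nabla)\dot v$. On the right-hand side, we use for $f=G$ and $f=\omega$ the identity
$$\d_t\d_jf+\dive(v\,\d_jf)=\d_j(\dot f+f\dive v)-\dive(f\,\d_jv).$$
Testing by $\dot v$, we get
$$\frac12X'+\int\bigl(\dot G\dive\dot v+\mu\dot\omega\curl\dot v\bigr)dx\lesssim\int(|G|+|\omega|)|\nabla v||\nabla\dot v|\,dx.$$
We now substitute $\dot G$ and $\dot\omega$ from \eqref{eq:comm}, and use $|G|\leq\nu|\dive v|+P$ and $\nu\geq\mu$:
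$$\frac12X'+\mu W\lesssim\sqrt W\bigl(\nu\|\nabla v\|_4^2+\|P\|_\infty\|\nabla v\|_2\bigr).$$
By \eqref{eq:basic} and \eqref{eq:L4},
$$\|\nabla v\|_4^4\lesssim\|\omega\|_4^4+\nu^{-4}\bigl(\|\wt G\|_4^4+\|P\|_\infty^2\|P\|_2^2\bigr)\lesssim Y(RX+\tau^{-2}).$$
Since $\tau^{-2}\leq RX/\cR$, we arrive at
\begin{equation}\label{eq:X}
X'+\mu W\leq C\nu^2(1+\cR^{-1})RY\,X.
\end{equation}
By \eqref{eq:intY} and \eqref{eq:logY}, there is a time $t''$ in the second quarter of $I$ at which both $Y\lesssim Z$ and $X/Y\lesssim(1+\cR)/\tau$. Hence $X(t'')\lesssim(1+\cR)Z/\tau$. We divide \eqref{eq:X} by $X$ and integrate from $t''$. Since $X\geq Z/\tau$ everywhere,
\begin{equation}\label{eq:logX}
\sup_{I^+}\log\frac{\tau X}Z+\int_{I^+}\frac WX\,dt\lesssim\nu^2(1+\cR).
\end{equation}
Inequality \eqref{eq:high} follows from \eqref{eq:logY} and \eqref{eq:logX}.
\smallbreak
\emph{Step 3: The pointwise bound.} At each time, we apply Lemma \ref{l:BG} to \eqref{eq:mom} with
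$$L:=\sqrt{\frac{\nu Y}{RX}}\andf r:=\nu^{-3/2}L.$$
Since $\|\wt G\|_2+\|\omega\|_2\lesssim\sqrt{\nu Y}$, we obtain
$$\|\wt G\|_\infty\lesssim\sqrt{RY}\Bigl(\sqrt{\log\nu}\,\sqrt{\frac XY}+\frac1\nu\sqrt{\frac WX}\Bigr).$$
The Cauchy-Schwarz inequality, together with \eqref{eq:intY}, \eqref{eq:logY} and \eqref{eq:logX}, shows that the integral over $I^+$ is at most $C\sqrt{\cR(1+\cR)\log\nu}$. This proves \eqref{eq:flux}.
\end{proof}

\subsection{An upper bound for the density}

\begin{prop}\label{p:density}
Assume \eqref{eq:cond} with $c_0$ small enough. Then \eqref{eq:smoothing} holds on $(0,T]$. Moreover, for all $\delta\in(0,T)$,
\begin{equation}\label{eq:unif}
\sup_{[\delta,T]}\bigl(\cD+\|\sqrt\rho\,\dot v\|_2^2\bigr)+\frac1{1+T}\int_\delta^T\|\nabla\dot v\|_2^2\,dt\leq C_\delta,
\end{equation}
where $C_\delta$ depends only on $a,\gamma,\mu,\nu,\delta$ and an upper bound for $E_0$.
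\end{prop}

\begin{proof}
We have $AM^2\leq\Lambda\leq c_0\nu$, so Proposition \ref{p:diss} applies. By \eqref{eq:weak} and \eqref{eq:hardy}, $E_0\lesssim A^\gamma+AM^2$, and therefore
\begin{equation}\label{eq:E0}
E_0^{1+\frac1\gamma}\lesssim A^{\gamma+1}+AM^2\nu^{\frac1\gamma}\leq\Lambda.
\end{equation}
Define
$$t_1:=\frac\nu{(\gamma-1)E_0},\qquad t_0:=\min\Bigl(t_1,\frac\nu{\|P_0\|_\infty}\Bigr),\qquad\sigma(t):=\min\bigl(\max(t,t_0),t_1\bigr).$$
Jensen's inequality and \eqref{eq:energy} give $a\leq\bar P\leq\nu/t_1$. Note also that $(\nu/t_0)^{1/\gamma}\lesssim\rho^*$.

Inequality \eqref{eq:smoothing} says that $\sigma(t)\|P(t)\|_\infty\leq K\nu$. The left-hand side is continuous, and at most $\nu$ at $t=0$. It thus suffices to prove this bound at a time $t$, assuming that
\begin{equation}\label{eq:boot}
\sigma(t')\|P(t')\|_\infty\leq2K\nu\quad\hbox{for all }t'\in[0,t].
\end{equation}
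By \eqref{eq:ode}, the function $q:=1/P$ satisfies $\nu\dot q=\gamma+\gamma q(\wt G-\bar P)$. We integrate this linear equation along particle paths. If $0\leq t-t'\leq t_1$ and
\begin{equation}\label{eq:goal}
\int_{t'}^t\|\wt G\|_\infty\,dt''\leq\nu,
\end{equation}
then we get
\begin{equation}\label{eq:q}
\frac1{\|P(t)\|_\infty}\geq\e^{-2\gamma}\Bigl(\frac1{\|P(t')\|_\infty}+\frac{\gamma(t-t')}\nu\Bigr).
\end{equation}
In checking \eqref{eq:hyp} below, we use that
\begin{equation}\label{eq:P2}
\frac\tau\nu\|P\|_2^2\leq(4K+1)\int\frac{P^2}{P+\nu/\tau}\,dx\quad\hbox{whenever }\ \tau\|P\|_\infty\leq4K\nu.
\end{equation}

\emph{Case 1: $t\leq t_0$.} By \eqref{eq:boot}, we have $\rho\leq R:=(2K\nu/(at_0))^{1/\gamma}\lesssim\rho^*$ on $[0,t]$. In view of \eqref{eq:diss} and \eqref{eq:P2}, for every $j\geq0$ the interval $[0,2^{-j}t]$ satisfies \eqref{eq:hyp} with
$$\cR=\cR_j:=C\Bigl(2^{-j/\gamma}\Lambda_0+AQ^2R\min(1,2^{-j}\nu t_0)^{1/\gamma}\Bigr).$$
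Since $\nu t_0\leq\nu^2/a$, there is an integer $0\leq j_0\lesssim\log\nu$ with $2^{-j_0}\nu t_0\leq1$. For $j\geq j_0$, we have $\cR_j=2^{-(j-j_0)/\gamma}\cR_{j_0}$. Bounding the minimum by its second entry and using $R(\nu t_0)^{1/\gamma}\lesssim\nu^{2/\gamma}$, or else bounding it by $1$ for $j\leq j_0$, we find that
$$\sum_{j\geq0}\cR_j\lesssim\Lambda_0+AQ^2\min\bigl(\nu^{\frac2\gamma},\rho^*\log\nu\bigr)=\Lambda.$$
By the Cauchy-Schwarz inequality for $j\leq j_0$ and the geometric decay afterwards,
$$\sum_{j\geq0}\sqrt{\cR_j}\lesssim\sqrt{\Lambda\log\nu}\lesssim\Lambda,$$
because $\Lambda\geq\nu^{1/\gamma}$. The second halves of our intervals cover $(0,t]$. Hence \eqref{eq:flux} yields
\begin{equation}\label{eq:case1}
\int_0^t\|\wt G\|_\infty\,dt'\leq C\Lambda\sqrt{\log\nu}\leq Cc_0\nu.
\end{equation}
For small $c_0$, this is \eqref{eq:goal} with $t'=0$. Then \eqref{eq:q} gives $\|P(t)\|_\infty\leq\e^{2\gamma}\|P_0\|_\infty\leq K\nu/\sigma(t)$.
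\smallbreak
\emph{Case 2: $t>t_0$.} Let $\sigma:=\sigma(t)=\min(t,t_1)$ and $I:=[t-\sigma/2,t]$. On $I$ we have $\sigma(\cdot)\geq\sigma/2$. By \eqref{eq:boot}, $\sigma P\leq4K\nu$ there, that is,
$$\rho\leq R:=\Bigl(\frac{4K\nu}{a\sigma}\Bigr)^{\frac1\gamma}\lesssim\rho^*.$$
If $t\leq t_1$, then \eqref{eq:diss} and \eqref{eq:P2} with $\tau=\sigma=t$ show that $I$ satisfies \eqref{eq:hyp} with
$$\cR=CR\cK(\sigma)\lesssim\Lambda_0+AQ^2\min\bigl(\rho^*,\nu^{\frac2\gamma}\bigr)\leq\Lambda.$$
If $t>t_1$, we use instead that
\begin{equation}\label{eq:crude}
\int_I\cD\,dt'+\frac\sigma\nu\sup_I\|P\|_2^2\leq E_0+4K\sup_I\bar P\lesssim E_0.
\end{equation}
In this case $R\lesssim E_0^{1/\gamma}$, so that $\cR=CRE_0\lesssim\Lambda$ by \eqref{eq:E0}.

In both situations, \eqref{eq:flux} and \eqref{eq:cond} give \eqref{eq:goal} with $t'=t-\sigma/4$. Then \eqref{eq:q} yields $\|P(t)\|_\infty\leq4\e^{2\gamma}\nu/(\gamma\sigma)\leq K\nu/\sigma$. This completes the proof of \eqref{eq:smoothing}.
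\smallbreak
Finally, take any $t\in[\delta,T]$, and let $\sigma:=\min(t,t_1)$ and $I:=[t-\sigma/2,t]$. By \eqref{eq:smoothing}, we have $\sigma P\leq2K\nu$ on $I$, so \eqref{eq:crude} holds and $I$ satisfies \eqref{eq:hyp} with $R$ as in Case 2 and $\cR=CRE_0$. Applying \eqref{eq:high} and covering $[\delta,T]$ by the second halves of such intervals gives \eqref{eq:unif}.
\end{proof}

\section{The proof of existence}\label{s:existence}

We first prove Theorem \ref{thm:quant}, taking for $c_0$ one half of the constant in Proposition \ref{p:density}. In this proof, the constants may depend on $\nu$ and on the data.

\subsubsection*{Step 1: Approximate data}
Let $(\eta_n)$ be nonnegative mollifiers. For $n\geq2$, set
$$\rho_0^n:=\Bigl(1-\frac1n\Bigr)\eta_n*\rho_0+\frac1n\andf v_0^n:=\eta_n*v_0.$$
These data are smooth, and $\rho_0^n$ is positive with unit mass. The regularization does not increase $A$, $M$, $Q$ or $\|\rho_0\|_\infty$. We have $\rho_0^n\to\rho_0$ in $L_\gamma$. Since $B^s_{2,\infty}\hookrightarrow L_p$ for $p<2(\gamma+1)/(\gamma-1)$, we also have $v_0^n\to v_0$ in $L_{2\gamma/(\gamma-1)}$. Hence the initial energies converge to $E_0$, and Proposition \ref{p:density} applies for large $n$.

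\subsubsection*{Step 2: The approximate solutions are global}
By the classical local theory (see \cite{Sol} and \cite[Section 3]{DM}), data with $\rho_0>0$, $\rho_0\in W^1_4$ and $v_0\in W^{3/2}_4$ generate a unique strong solution. Its lifespan is bounded below in terms of these norms and of $\inf\rho_0$, and it is smooth if the data are. Let $(\rho,v)$ be the maximal solution with data $(\rho_0^n,v_0^n)$, and suppose that its lifespan $T^*$ is finite.

On $(T^*/2,T^*)$, the density is bounded and \eqref{eq:unif} holds. Since $\int\rho\dot v\,dx=0$, Inequality \eqref{eq:poincare} gives $\dot v\in L_2(T^*/2,T^*;H^1)$. By \eqref{eq:mom},
\begin{equation}\label{eq:g}
g:=\e+\|G\|_{W^1_4}+\|\omega\|_{W^1_4}\lesssim1+\|\nabla\dot v\|_2\in L_2(T^*/2,T^*).
\end{equation}
Thus $\dive v\in L_1(0,T^*;L_\infty)$, and $\rho$ stays away from zero. Moreover $\|\nabla^2v\|_4\lesssim g+\|\nabla\rho\|_4$. The Beale-Kato-Majda inequality (see \cite[Section 2]{LX}) then gives
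$$\|\nabla v\|_\infty\lesssim1+\|\nabla v\|_2+(\|\dive v\|_\infty+\|\omega\|_\infty)\log(\e+\|\nabla^2v\|_4)\lesssim g\log(g+\|\nabla\rho\|_4).$$
Differentiating the mass equation, we see that $z:=\log(\e+\|\nabla\rho\|_4)$ satisfies
$$z'\lesssim g+\|\nabla v\|_\infty\lesssim g^2z.$$
So $\rho$ is bounded in $W^1_4$ and, by \eqref{eq:mom}, $v$ is bounded in $H^2\hookrightarrow W^{3/2}_4$. The solution therefore extends beyond $T^*$, a contradiction. We denote the global solution by $(\rho^n,v^n)$.

\subsubsection*{Step 3: Compactness}
Let $0<\delta<T$. By \eqref{eq:energy} and \eqref{eq:poincare}, $(v^n)$ is bounded in $L_2(0,T;H^1)$. On $[\delta,T]$, Proposition \ref{p:density} shows that $\rho^n$ is bounded, that $G^n$ and $\omega^n$ are bounded in $L_\infty(\delta,T;H^1)$, and that $\dot v^n$ is bounded in $L_2(\delta,T;H^1)$. Consequently $v^n$ is bounded in $L_\infty(\delta,T;W^1_4)$, and $v^n_t$ in $L_2(\delta,T;L_2)$.

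Along a subsequence, we thus have for all $\delta$ and $T$:
\begin{itemize}
\item[--] $v^n\to v$ weakly in $L_2(0,T;H^1)$ and uniformly on $[\delta,T]\times\T^2$;
\item[--] $(\rho^n,\rho^nv^n)\to(\rho,\rho v)$ in $\cC_w([0,T];L_\gamma\times L_{2\gamma/(\gamma+1)})$, and $\rho^n\to\rho$ in $\cC([\delta,T];H^{-1})$;
\item[--] $P(\rho^n)\to P^\infty$ weakly-$*$ in $L_\infty((\delta,T)\times\T^2)$, and $G^n\to\nu\dive v-P^\infty$ weakly in $L_2(\delta,T;H^1)$.
\end{itemize}
We prove strong convergence of the density by the argument of Lions \cite{Lions}. By \eqref{eq:smoothing},
\begin{equation}\label{eq:L2}
\|\rho^n(t)\|_2^2\leq\|\rho^n(t)\|_\infty\lesssim1+t^{-1/\gamma},
\end{equation}
which is integrable at $t=0$ because $\gamma>1$. So the limit $\rho$ is in $L_2((0,T)\times\T^2)$, and it solves the mass equation. By \cite{DPL}, it is a renormalized solution and is continuous in time with values in $L_1$. In particular, both $(\rho,v)$ and $(\rho^n,v^n)$ satisfy
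$$\int(\rho\log\rho)(t)\,dx=\int\rho_0\log\rho_0\,dx-\int_0^t\!\!\int\rho\dive v\,dx\,dt'.$$
By \eqref{eq:L2}, the contribution of $(0,\delta)$ to the last integral tends to $0$ with $\delta$, uniformly in $n$. On $(\delta,t)$, we write
$$\nu\rho^n\dive v^n=\rho^nG^n+\rho^nP(\rho^n).$$
The integral of the first term converges to that of $\rho(\nu\dive v-P^\infty)$. Since $(\rho^n-\rho)(P(\rho^n)-P(\rho))\geq0$, the lower limit of the integral of the second term is at least the integral of $\rho P^\infty$. It follows that
$$\limsup_{n\to\infty}\int(\rho^n\log\rho^n)(t)\,dx\leq\int(\rho\log\rho)(t)\,dx\quad\hbox{for all }t>0.$$
By strict convexity, $\rho^n(t)\to\rho(t)$ in every $L_p$ with $p<\infty$. Hence $P^\infty=P(\rho)$.

We can now pass to the limit in the momentum equation on $(\delta,T)$. The terms $\rho^n|v^n|^2$ and $P(\rho^n)$ are bounded in $L_\infty(\R_+;L_1)$, so their contribution on $(0,\delta)$ is $O(\delta)$. Thus $(\rho,v)$ solves \eqref{CNS} with the prescribed data. Properties \eqref{eq:smoothing} and \eqref{eq:reg} follow from Proposition \ref{p:density}, \eqref{eq:mom} and the inequality in \eqref{eq:g}, by lower semicontinuity.

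\subsubsection*{Step 4: Energy balance and time continuity}
The sequences $G^n$ and $\omega^n$ converge strongly in $L_2(\delta,T;H^{-1})$ and are bounded in $L_2(\delta,T;H^1)$. Hence they converge strongly in $L_2((\delta,T)\times\T^2)$, and so does $\nabla v^n$. By \eqref{eq:diss}, $\int_0^\delta\cD(v^n)\,dt\lesssim\delta^{1/\gamma}$ uniformly in $n$. Therefore \eqref{eq:energy} passes to the limit for every $t>0$.

The continuity of $\rho$ and $\sqrt\rho\,v$ at positive times is clear from Step 3. As $t\to0$, we have $E(t)\to E_0$. The kinetic and potential energies are both weakly lower semicontinuous functions of $(\rho,\rho v)$, so each of them converges to its initial value. This gives $\rho(t)\to\rho_0$ in $L_\gamma$. It also gives, for every smooth field $\phi$,
$$\|\sqrt\rho\,(v-\phi)(t)\|_2\to\|\sqrt{\rho_0}\,(v_0-\phi)\|_2.$$
Taking $\sqrt{\rho_0}\,\phi$ close to $\sqrt{\rho_0}\,v_0$ in $L_2$ shows that $\sqrt\rho\,v$ is continuous at $t=0$. Theorem \ref{thm:quant} is proved. \qed
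\medbreak
{\bf Proof of Theorem \ref{thm:main}.} With constants depending on $N$, we have $E_0\lesssim1$ and
$$\Lambda\lesssim\nu^{\frac1\gamma}+Q^2\min\bigl(\nu^{\frac2\gamma},\|\rho_0\|_\infty\log\nu\bigr).$$
If $\gamma>2$, then $\Lambda\lesssim\nu^{2/\gamma}$. If $\gamma\leq2$, either alternative in \eqref{eq:side} gives $\Lambda\lesssim\nu/\log\nu$. In all cases, \eqref{eq:cond} holds for large $\nu$. \qed

\begin{rmk}
Suppose in addition that $\rho_0\in L_\infty$ and $v_0\in H^1$. On $[0,t_0]$, Gronwall's lemma applies to \eqref{eq:Y}, and to \eqref{eq:X} multiplied by $t$. Together with \eqref{eq:case1}, this gives on every $(0,T)$ that $v\in L_\infty(H^1)$, $(\sqrt\rho\,\dot v,\sqrt t\,\nabla\dot v)\in L_2(L_2)$ and $\dive v\in L_1(L_\infty)$. The uniqueness theorem of \cite{PV} then applies.
\end{rmk}

{\bf Proof of Corollary \ref{c:energy}.} Here the constants depend only on $a,\gamma,\mu$ and $N$. Let $(\rho,v)$ be a finite energy weak solution given by \cite{Lions}, and let $\tau:=\nu^{-1/5}$. We use the classical pressure estimate. Denoting space mollification by the index $\eps$, we test the momentum equation by $\phi:=\nabla\Delta^{-1}(\rho_\eps-1)$, for which $\phi_t=-\cQ(\rho v)_\eps$:
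\begin{multline*}
\int_0^\tau\!\!\int P(\rho_\eps-1)\,dx\,dt=\Bigl[\int\rho v\cdot\phi\,dx\Bigr]_0^\tau\\
+\int_0^\tau\!\!\int\Bigl(\rho v\cdot\cQ(\rho v)_\eps-\rho v\otimes v:\nabla\phi+\nu(\rho_\eps-1)\dive v\Bigr)dx\,dt.
\end{multline*}
Since $\gamma>2$, we have $\|\phi\|_\infty+\|\nabla\phi\|_\gamma+\|\rho\|_2\lesssim1$. By \eqref{eq:poincare},
$$\|\rho v\|_2^2+\|\rho|v|^2\|_{\gamma/(\gamma-1)}\lesssim\|v\|_{H^1}^2\lesssim1+\cD.$$
Fatou's lemma thus gives $\int_0^\tau\|\rho\|_{\gamma+1}^{\gamma+1}dt\lesssim1+\sqrt{\nu\tau}$. Hence there is a time $t_\nu\in(0,\tau)$ at which the energy inequality holds and
$$\|\rho(t_\nu)\|_{\gamma+1}^{\gamma+1}\lesssim\nu^{3/5}\andf\cD(t_\nu)\lesssim\nu^{1/5}.$$
For the data $(\rho,v)(t_\nu)$, we get $A^{\gamma+1}\lesssim\nu^{3/5}$, $A\lesssim\nu^{1/5}$, $M\lesssim\nu^{1/10}$ and $Q^2\lesssim\nu^{-4/5}$. Therefore $\Lambda\lesssim\nu^{1/5+1/4+1/2}=\nu^{19/20}$, and \eqref{eq:cond} holds for large $\nu$. It remains to replace $(\rho,v)$ after time $t_\nu$ by the solution of Theorem \ref{thm:quant}. \qed

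\section{The proof of optimality}\label{s:sharp}

We prove Theorem \ref{thm:sharp}. As in \eqref{eq:L2}, Assumption \eqref{eq:typeI} implies that $\rho\in L_2((0,1)\times\T^2)$. By \cite{DPL}, the integrated form of \eqref{eq:renorm} holds on $[0,1]$ for every $C^1$ function $b$ with bounded derivative. In particular, \eqref{eq:tail} is valid.

\subsubsection*{Step 1: The kinetic energy}
Let $\tau\in(0,1]$, and define $\Pi$ and $\Phi$ by \eqref{eq:Phi}. The function
$$b(\rho):=\frac{P}{\gamma-1}-\Phi=\rho\int_0^\rho\frac{(P-\Pi)(z)}{z^2}\,dz$$
has a bounded continuous derivative. We subtract the corresponding identity \eqref{eq:renorm} from the energy inequality. With $\cH:=\int(\frac12\rho|v|^2+\Phi)\,dx$, we get for a.e.\ $t\in(0,\tau)$
$$\cH(t)+\int_0^t\cD\,dt'\leq\cH(0)+\int_0^t\!\!\int(P-\Pi)\dive v\,dx\,dt'.$$
Since $v_0=0$, \eqref{eq:Pi} and Gronwall's lemma yield
\begin{equation}\label{eq:kin}
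\|\sqrt\rho\,v\|_{L_\infty(0,\tau;L_2)}^2+\int_0^\tau\cD\,dt\leq C_\gamma\int\frac{P_0^2}{P_0+\nu/\tau}\,dx.
\end{equation}

\subsubsection*{Step 2: The mass has to move}
In this step and the next, the constants may depend on the solution. Let
$$m(k):=|\{\rho_0>k\}|\andf f(k):=k^{\gamma+1}m(k).$$
We must show that $f$ is bounded. By \eqref{eq:typeI}, there is a constant $C_1$ such that $\|\rho(\tau)\|_\infty\leq k/16$ for $\tau:=C_1k^{-\gamma}\leq1$. Fix $k_0$ so large that, for $k\geq k_0$, we have $\tau\leq1$ and $\{\rho_0>k\}$ is, up to a null set, a disc of radius $r\leq1/4$. We may assume that $r>0$.

Let $\chi$ equal $1$ on this disc and $0$ outside the double disc, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq1/r$. Testing the mass equation by $\chi^2$ gives $|\frac d{dt}\|\sqrt\rho\,\chi\|_2|\leq r^{-1}\|\sqrt\rho\,v\|_2$. Therefore
$$\sqrt{km(k)}\leq\|\sqrt{\rho_0}\,\chi\|_2\leq\frac12\sqrt{km(k)}+\frac\tau r\|\sqrt\rho\,v\|_{L_\infty(0,\tau;L_2)}.$$
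Since $m(k)=\pi r^2$, we deduce from \eqref{eq:kin} that
\begin{equation}\label{eq:f}
f(k)^2\leq Ck\int\frac{P_0^2}{P_0+ak^\gamma}\,dx\quad\hbox{for all }k\geq k_0.
\end{equation}

\subsubsection*{Step 3: Self-improvement}
As $P_0\in L_1$, \eqref{eq:f} gives $f(k)\leq C\sqrt k$. Hence, for every $\eps>0$,
$$F_\eps:=\sup_{k>0}\frac{f(k)}{1+\eps\sqrt k}<\infty.$$
Inserting this bound in \eqref{eq:layer} and using \eqref{eq:f} again, we get $f(k)^2\leq CF_\eps(1+\eps\sqrt k)$ for $k\geq k_0$, with $C$ independent of $\eps$. For $k\leq k_0$, we have $f(k)\leq k_0^{\gamma+1}$. Thus
$$F_\eps^2\leq CF_\eps+k_0^{2\gamma+2}.$$
Letting $\eps\to0$ shows that $f$ is bounded, that is, $\rho_0\in L_{\gamma+1,\infty}$.

\subsubsection*{Step 4: The rate}
Now let $\rho_0$ be proportional to $|x|^{-s}$; the constants depend only on $a$ and $\gamma$. By \eqref{eq:kin} and \eqref{eq:layer}, $\int_0^t\cD\,dt'\lesssim(t/\nu)^{1/\gamma}$. We apply \eqref{eq:tail} with $k:=\|\rho(t)\|_\infty\geq1$, and obtain
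$$k^{-\gamma}\lesssim k\,m(4k)\leq\|(\sqrt{\rho_0}-\sqrt k)_+\|_2^2\lesssim k\Bigl(\frac t\nu\Bigr)^{1+\frac1\gamma}.$$
Hence $k^\gamma\gtrsim\nu/t$. \qed

\appendix
\section{Some inequalities}

We first record some standard facts. The definition of $A$ implies that
\begin{equation}\label{eq:weak}
|\{\rho_0>k\}|\leq\Bigl(\frac Ak\Bigr)^{\gamma+1},\qquad\int_{\{\rho_0>k\}}\rho_0\,dx\leq A^{\gamma+1}k^{-\gamma},\qquad\|\rho_0\|_\gamma\lesssim A.
\end{equation}
Let $f(z):=z^{\gamma+1}|\{\rho_0>z\}|$. The layer cake formula, applied to the function $\min(\rho_0^{2\gamma}k^{-\gamma},\rho_0^\gamma)$, gives
\begin{equation}\label{eq:layer}
k\int\frac{P_0^2}{P_0+ak^\gamma}\,dx\leq2a\gamma\int_0^\infty f(z)\min\Bigl(\Bigl(\frac zk\Bigr)^{\gamma-1},\frac kz\Bigr)\frac{dz}z\lesssim A^{\gamma+1}.
\end{equation}
H\"older's inequality in Lorentz spaces and the embedding $H^{s/2}(\T^2)\hookrightarrow L_{2(\gamma+1)/\gamma,\,2}$ (see \cite{Pee}) yield
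\begin{equation}\label{eq:hardy}
\int\rho_0|u|^2\,dx\lesssim A\|u\|_{H^{s/2}}^2.
\end{equation}
If $\|u\|_{B^s_{2,\infty}}\leq1$, then summing over dyadic blocks and using $0<s<1$ gives
\begin{equation}\label{eq:bernstein}
\begin{array}{c}
\|u-S_\ell u\|_{H^{s/2}}^2\lesssim\min(1,\ell)^s,\qquad\|S_\ell u\|_\infty\lesssim1+\ell^{s-1},\\[1ex]
\|\nabla S_\ell u\|_2\lesssim\ell^{s-1},\qquad\|\nabla S_\ell u\|_\infty\lesssim\ell^{s-2}.
\end{array}
\end{equation}
If $\rho\geq0$ has unit mass, then $\bar u=\int\rho u\,dx-\int\rho\wt u\,dx$, whence
\begin{equation}\label{eq:poincare}
\|u\|_{H^1}\lesssim\Bigl|\int\rho u\,dx\Bigr|+\|\rho\|_\gamma\|\nabla u\|_2.
\end{equation}
The Hardy space estimate for Jacobians of \cite{CLMS} and the embedding $\dot H^1\hookrightarrow BMO$ give
\begin{equation}\label{eq:clms}
\Bigl|\int g\det\nabla v\,dx\Bigr|\lesssim\|\nabla g\|_2\|\nabla v\|_2^2.
\end{equation}

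The following logarithmic inequality involves neither the size of the torus nor a lower bound for the mass. This is what makes Proposition \ref{p:flux} scale invariant.

\begin{lem}\label{l:BG}
Let $0\leq\rho\leq R$, and let $w,g,h$ be smooth on $\T^2$, with $\bar g=\bar h=0$ and $\rho w=\nabla g+\nabla^\perp h$. Then, for all $0<r\leq L$,
$$\|g\|_\infty\leq C\Bigl(\frac{\|g\|_2}L+\sqrt{R\log(\e L/r)}\,\|\sqrt\rho\,w\|_2+Rr\|\nabla w\|_2\Bigr),$$
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Assume first that $L\leq1/2$. The vector field
$$\Gamma(z):=\frac z{2\pi|z|^2}\Bigl(1-\frac{|z|^2}{L^2}\Bigr)_+$$
is curl free, and $\dive\Gamma=\delta_0-(\pi L^2)^{-1}1_{B(0,L)}$. Hence
$$g(x)=\frac1{\pi L^2}\int_{B(x,L)}g\,dy+\int_{B(x,L)}\Gamma(x-y)\cdot(\rho w)(y)\,dy.$$
The first term is at most $\|g\|_2/L$. By the Cauchy-Schwarz inequality, the part of the second term where $|x-y|\geq r$ is at most $\sqrt{R\log(L/r)}\,\|\sqrt\rho\,w\|_2$.

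It remains to treat the ball $B:=B(x,r)$. Let $w_B$ be the average of $w$ on $B$, and $m:=\int_B\rho\,dy$. By the H\"older and Sobolev-Poincar\'e inequalities,
$$\int_B\frac{\rho|w-w_B|}{|x-y|}\,dy\lesssim Rr^{1/2}\|w-w_B\|_{L_4(B)}\lesssim Rr\|\nabla w\|_2.$$
Splitting the integral at $|x-y|=\sqrt{m/R}$ gives $\int_B\rho|x-y|^{-1}dy\lesssim\sqrt{Rm}$. Moreover,
$$\sqrt m\,|w_B|\leq\|\sqrt\rho\,w\|_2+\sqrt R\,\|w-w_B\|_{L_2(B)}\lesssim\|\sqrt\rho\,w\|_2+\sqrt R\,r\|\nabla w\|_2.$$
Therefore
$$\int_B\frac{\rho|w|}{|x-y|}\,dy\lesssim\sqrt R\,\|\sqrt\rho\,w\|_2+Rr\|\nabla w\|_2,$$
which proves the lemma for $L\leq1/2$.

If $L>1/2$, we apply the result with $1/2$ and $\min(r,1/2)$ in place of $L$ and $r$, and use that $\|g\|_2\leq\|\nabla g\|_2\leq\sqrt R\,\|\sqrt\rho\,w\|_2$.
\end{proof}

\end{document}
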